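\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Simon's Hausdorff Dimension Conjecture]{A Short Proof of Simon's OPUC Hausdorff Dimension Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Damanik, Guo, and Ong, conjectured by Simon: if $0<\gamma<1$ and the Verblunsky coefficients of a measure on the unit circle satisfy $\sum n^\gamma |\alpha_n|^2<\infty$, then the set where the Szeg\H{o} matrices are unbounded has Hausdorff dimension at most $1-\gamma$ and carries the singular part of the measure. The main estimate follows from the Christoffel--Darboux formula and one summation by parts. It shows, in addition, that the exceptional set has zero $(1-\gamma)$-capacity.
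\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the way in which decay of the Verblunsky coefficients limits the size of the singular part of a measure on the unit circle. In his treatise \cite{S04,S05} on orthogonal polynomials on the unit circle (OPUC), Simon proposed a sharp bound of this kind \cite[Conjecture~10.12.10]{S05}, and Damanik, Guo, and Ong \cite{DGO} established it. Our aim is to give a much shorter and more elementary proof.

We first fix the notation. Let $\D$ be the open unit disk, let $\Z_+=\{0,1,2,\ldots\}$, and let $\mu$ be a probability measure on $\partial\D$ with infinite support. Write $\mu_\sing$ for its singular part with respect to arc length. The \emph{monic orthogonal polynomials} $\Phi_n$ of $\mu$ and their reversals $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\overline z)}$ satisfy $\Phi_0=\Phi_0^*=1$ and the \emph{Szeg\H{o} recurrence}
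\begin{equation}\label{e.szego}
\Phi_{n+1}(z)=z\Phi_n(z)-\overline{\alpha}_n\Phi_n^*(z),
\qquad
\Phi_{n+1}^*(z)=\Phi_n^*(z)-\alpha_n z\Phi_n(z).
\end{equation}
The numbers $\alpha_n\in\D$ are the \emph{Verblunsky coefficients}, and each sequence in $\D$ comes from exactly one $\mu$. With $\rho_n=(1-|\alpha_n|^2)^{1/2}$, the norm of $\Phi_n$ in $L^2(d\mu)$ is $\sigma_n=\rho_0\cdots\rho_{n-1}$, where $\sigma_0=1$. The \emph{orthonormal polynomials} are $\varphi_n=\Phi_n/\sigma_n$, and the \emph{second kind polynomials} $\psi_n$ are the orthonormal polynomials for the sequence $\{-\alpha_n\}$. These facts can be found in \cite{S04}. Finally, the \emph{Szeg\H{o} matrices} are
\begin{equation}\label{e.T}
T_n(z)=\frac12
\begin{pmatrix}
\varphi_n(z)+\psi_n(z) & \varphi_n(z)-\psi_n(z)\\
\varphi_n^*(z)-\psi_n^*(z) & \varphi_n^*(z)+\psi_n^*(z)
\end{pmatrix}.
\end{equation}
By \eqref{e.szego}, they can also be written as
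\begin{equation}\label{e.product}
T_n(z)=A_{n-1}(z)\cdots A_0(z),
\qquad
A_j(z)=\frac1{\rho_j}
\begin{pmatrix} z & -\overline{\alpha}_j\\ -\alpha_j z & 1\end{pmatrix}.
\end{equation}

Throughout the paper, $\gamma\in(0,1)$ is fixed, and the hypothesis of interest is
\begin{equation}\label{e.decay}
\sum_{n=0}^\infty n^\gamma|\alpha_n|^2<\infty.
\end{equation}
For a finite positive Borel measure $\nu$ on $\partial\D$, we denote its $(1-\gamma)$-\emph{energy} by
\[
I(\nu)=\iint\frac{d\nu(z)\,d\nu(w)}{|z-w|^{1-\gamma}}.
\]

\begin{theorem}\label{t.main}
If \eqref{e.decay} holds, then the set
\[
S=\Big\{z\in\partial\D:\ \sup_{n\ge0}\|T_n(z)\|=\infty\Big\}
\]
has Hausdorff dimension at most $1-\gamma$, and $\mu_\sing(\partial\D\setminus S)=0$. Moreover, $S$ has zero $(1-\gamma)$-capacity, that is, $\nu(S)=0$ whenever $I(\nu)<\infty$.
\end{theorem}

\begin{remark}
(a) The first two assertions are \cite[Theorem~1.1]{DGO}. The capacity statement is a refinement that our argument yields at no extra cost. The exponent $1-\gamma$ is optimal; see Denisov--Kupin \cite{DK05} and \cite[Section~2.12]{S04}.

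(b) The proof in \cite{DGO} adapts Remling's work on Schr\"odinger operators \cite{R98,R00}. It uses Pr\"ufer variables, norm estimates for a WKB transform, an iteration over nested partitions, and a separate maximal inequality. The companion paper \cite{DFGO} has a simple proof of a weaker version of the conjecture. For Schr\"odinger operators, dimension bounds under weighted integrability assumptions were obtained by Christ and Kiselev \cite{CK} through multilinear expansions; see also Liu \cite{Liu}. We use none of these tools. Beyond the facts recalled above, the only result we quote is Frostman's theorem, which is also needed in \cite{DGO}.

(c) The model for our proof is the theorem of Salem and Zygmund \cite{SZ} that, under \eqref{e.decay}, the series $\sum\alpha_nz^n$ converges on $\partial\D$ off a set of zero $(1-\gamma)$-capacity. Following the method of Kolmogorov, Seliverstov, and Plessner (see \cite[Chapter~XIII]{Z}), one truncates the series at an index depending on $z$, integrates against a measure of finite energy, and applies the Cauchy--Schwarz inequality. Damanik and Killip \cite{DK04} and Damanik \cite{D06} used this linear theory, together with Pr\"ufer variables, to treat Coulomb-type decay.

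(d) We run the same method directly on the series $\sum\alpha_n\Phi_n(z)$, whose partial sums give $\Phi_n^*$. Regarding $\Phi_n^*$ as a partial sum of an orthogonal series is a known device. Combined with Menshov's theorems, it gives convergence Lebesgue almost everywhere under suitable decay conditions; see Bessonov--Nicolau \cite[Section~1.4]{BN} and Denisov \cite{Den}. It is also classical that, for \emph{bounded} orthonormal polynomials, the Christoffel--Darboux formula can replace the formula for the Dirichlet kernel; see \cite{A}. Here, however, boundedness is what has to be proved. Our contribution is to remove this circularity by stopping at the index $n\le N$ where $|\varphi_n(z)|$ is largest and dividing by $\varphi_n^*(z)$. The functions obtained in this way satisfy the Dirichlet kernel bound for every $\mu$.
\end{remark}

Section~\ref{sec.2} records two consequences of the Szeg\H{o} recurrence. In Section~\ref{sec.3} we introduce the stopped polynomials and prove the main estimate, and in Section~\ref{sec.4} we use it to bound $\varphi_n$ almost everywhere with respect to measures of finite energy. The routine passage to Theorem~\ref{t.main} is carried out in Section~\ref{sec.5}.

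\section{Two Identities}\label{sec.2}

Both identities in this section are standard. Summing the second equation in \eqref{e.szego} gives
\begin{equation}\label{e.series}
\sigma_n\varphi_n^*(z)=1-z\sum_{j=0}^{n-1}\alpha_j\sigma_j\varphi_j(z).
\end{equation}
The other identity is the \emph{Christoffel--Darboux formula},
\begin{equation}\label{e.CD}
(1-z\overline w)\sum_{j=0}^{n-1}\varphi_j(z)\overline{\varphi_j(w)}
=\varphi_n^*(z)\overline{\varphi_n^*(w)}-\varphi_n(z)\overline{\varphi_n(w)}.
\end{equation}
To verify it, call the right-hand side $Q_n$ and note that $Q_0=0$. When \eqref{e.szego} is inserted into $Q_{n+1}$, the mixed terms cancel and leave
\[
Q_{n+1}=\varphi_n^*(z)\overline{\varphi_n^*(w)}-z\overline w\,\varphi_n(z)\overline{\varphi_n(w)}
=Q_n+(1-z\overline w)\varphi_n(z)\overline{\varphi_n(w)}.
\]

From now on $z$ and $w$ lie on $\partial\D$, so that $|\varphi_n^*(z)|=|\varphi_n(z)|$ and $|1-z\overline w|=|z-w|$. Note also that \eqref{e.decay} implies $\{\alpha_n\}\in\ell^2$, and therefore
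\begin{equation}\label{e.sigma}
1\ge\sigma_n\ge\sigma:=\prod_{j=0}^\infty\rho_j>0\qquad\text{for all }n\in\Z_+.
\end{equation}

\section{A Norm Estimate for the Stopped Polynomials}\label{sec.3}

For $N\in\Z_+$ and $z\in\partial\D$, put
\[
M_N(z)=\max_{0\le n\le N}|\varphi_n(z)|\ge1,
\]
and let $\tau_N(z)$ be the first index at which the maximum is attained. Define the Borel functions
\[
u_{N,j}(z)=
\begin{cases}
z\varphi_j(z)/\varphi^*_{\tau_N(z)}(z) & \text{if } 0\le j<\tau_N(z),\\
0 & \text{if } j\ge\tau_N(z).
\end{cases}
\]
The denominator has modulus $M_N(z)$. Hence $|u_{N,j}|\le1$ and $|u_{N,j}|\le|\varphi_j|/M_N$. Since $u_{N,j}=0$ for $j\ge N$, all sums involving these functions are finite.

\begin{lemma}\label{l.energy}
For arbitrary Verblunsky coefficients, every $N\in\Z_+$, and every finite positive Borel measure $\nu$ on $\partial\D$,
\begin{equation}\label{e.energy}
\sum_{j=0}^\infty(j+1)^{-\gamma}\left|\int u_{N,j}\,d\nu\right|^2\le\frac{2}{1-\gamma}\,I(\nu).
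\end{equation}
\end{lemma}

\begin{proof}
Fix $z\ne w$, and write $a_j=u_{N,j}(z)\overline{u_{N,j}(w)}$ and $R=2/|z-w|$. Given $n\in\Z_+$, let $m=\min\{n,\tau_N(z),\tau_N(w)\}$. Since $m\le N$, each of the two terms on the right-hand side of \eqref{e.CD}, taken at index $m$, has modulus at most $M_N(z)M_N(w)$. Thus
\[
\Bigg|\sum_{j=0}^{n-1}a_j\Bigg|
=\frac{1}{M_N(z)M_N(w)}\Bigg|\sum_{j=0}^{m-1}\varphi_j(z)\overline{\varphi_j(w)}\Bigg|\le R.
\]
This sum is also at most $n$, because $|a_j|\le1$. We now sum by parts, using $(j+1)^{-\gamma}=\gamma\int_{j+1}^\infty t^{-\gamma-1}\,dt$:
\begin{align*}
\Bigg|\sum_{j=0}^\infty(j+1)^{-\gamma}a_j\Bigg|
&=\gamma\,\Bigg|\int_0^\infty t^{-\gamma-1}\sum_{0\le j<\lfloor t\rfloor}a_j\,dt\Bigg|\\
&\le\gamma\int_0^\infty t^{-\gamma-1}\min\{t,R\}\,dt
=\frac{R^{1-\gamma}}{1-\gamma}
\le\frac{2}{1-\gamma}\,\frac1{|z-w|^{1-\gamma}}.
\end{align*}
For $z=w$ the resulting bound is infinite and holds trivially. The left-hand side of \eqref{e.energy} equals $\iint\sum_j(j+1)^{-\gamma}a_j\,d\nu(z)\,d\nu(w)$, so integration finishes the proof.
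\end{proof}

\section{Boundedness of the Polynomials}\label{sec.4}

\begin{theorem}\label{t.bounded}
If \eqref{e.decay} holds and $I(\nu)<\infty$, then $\sup_n|\varphi_n(z)|<\infty$ for $\nu$-almost every $z$.
\end{theorem}

\begin{proof}
Suppose not. After restricting $\nu$ to the Borel set where the supremum is infinite and normalizing, we may assume that $\nu$ is a probability measure and that $M_N(z)\to\infty$ as $N\to\infty$ for $\nu$-almost every $z$.

Take $n=\tau_N(z)$ in \eqref{e.series} and divide by $\varphi_n^*(z)$. This gives
\[
\sigma_{\tau_N(z)}=\frac1{\varphi^*_{\tau_N(z)}(z)}-\sum_{j=0}^\infty\alpha_j\sigma_j\,u_{N,j}(z).
\]
Integrating with respect to $\nu$ and using \eqref{e.sigma}, we find
\[
\sigma\le\int\frac{d\nu}{M_N}+\sum_{j=0}^\infty|\alpha_j|\left|\int u_{N,j}\,d\nu\right|.
\]
Fix $k\ge1$. For $j<k$ we use $|u_{N,j}|\le|\varphi_j|/M_N$, and for $j\ge k$ we use the Cauchy--Schwarz inequality and Lemma~\ref{l.energy}. It follows that
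\[
\sigma\le\int\frac{1+\sum_{j<k}|\varphi_j|}{M_N}\,d\nu
+\left(\frac{2I(\nu)}{1-\gamma}\right)^{1/2}
\Bigg(\sum_{j=k}^\infty(j+1)^\gamma|\alpha_j|^2\Bigg)^{1/2}.
\]
As $N\to\infty$, the first term tends to zero by dominated convergence. The second term does not depend on $N$, and by \eqref{e.decay} it tends to zero as $k\to\infty$. Hence $\sigma\le0$, contrary to \eqref{e.sigma}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.5}

We use Frostman's theorem in the following form \cite[Theorems~8.8 and~8.9]{M}: \emph{if a Borel set $B\subset\partial\D$ has Hausdorff dimension greater than $1-\gamma$, then there is a Borel probability measure $\nu$ with $\nu(B)=1$ and $I(\nu)<\infty$.}

For the assertion about $\mu_\sing$ we need a well-known fact from Szeg\H{o} theory (see \cite[Section~2.4]{S04}). For completeness we include its proof, which follows an argument of Helson and Lowdenslager \cite{HL}.

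\begin{lemma}\label{l.sing}
If $\{\alpha_n\}\in\ell^2$, then $\int|\varphi_n|^2\,d\mu_\sing\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The functions $z\varphi_j$ are orthonormal in $L^2(d\mu)$. By \eqref{e.series} and \eqref{e.sigma}, $\varphi_n^*$ therefore converges in $L^2(d\mu)$ to a unit vector $g$. Let $k\ge1$. For $n\ge k$ we have $\varphi_n\perp z^{n-k}$, or equivalently $\varphi_n^*\perp z^k$. Thus $g\perp z^k$ for all $k\ge1$. Consequently $g\perp z^k\varphi_n^*$ for all $n$, and in the limit $\int z^k|g|^2\,d\mu=0$ for all $k\ge1$. So $|g|^2\,d\mu$ is normalized arc length, and $g$ vanishes $\mu_\sing$-almost everywhere. Hence $\int|\varphi_n|^2\,d\mu_\sing=\int|\varphi_n^*-g|^2\,d\mu_\sing\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $I(\nu)<\infty$. Theorem~\ref{t.bounded}, applied to $\{\alpha_n\}$ and to $\{-\alpha_n\}$, shows that both $\varphi_n(z)$ and $\psi_n(z)$ are bounded in $n$ for $\nu$-almost every $z$. By \eqref{e.T}, this means that $\nu(S)=0$. Since $S$ is a Borel set, Frostman's theorem gives $\dim_{\mathrm H}S\le1-\gamma$.

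Next, \eqref{e.product} gives $|\det T_n(z)|=1$, so that $\|T_n(z)^{-1}\|=\|T_n(z)\|$ in the operator norm. Since $T_n(z)$ maps $(1,1)^\top$ to $(\varphi_n(z),\varphi_n^*(z))^\top$, we obtain $|\varphi_n(z)|\ge\|T_n(z)\|^{-1}$. Thus $\liminf_n|\varphi_n(z)|>0$ for every $z\in\partial\D\setminus S$. On the other hand, Lemma~\ref{l.sing} and Fatou's lemma show that $\liminf_n|\varphi_n(z)|=0$ for $\mu_\sing$-almost every $z$. Therefore $\mu_\sing(\partial\D\setminus S)=0$.
\end{proof}

\end{document}
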